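\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\Weyl}{\mathcal{W}}
\newcommand{\Knot}{\mathcal{K}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Etop}{E_{\mathrm{top}}}
\newcommand{\Ftop}{F_{\mathrm{top}}}
\DeclareMathOperator{\hen}{hen}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\qtr}{qtr}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\begin{document}

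\title{\Large Hennings and Chern-Simons Invariants of All\\ Three-Manifolds for Quantum Groups of Any Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the small quantum group of a simple Lie algebra with $N$ positive roots, at any root of unity where the Chern-Simons (Witten-Reshetikhin-Turaev) invariant is defined. The Hennings invariant of every closed oriented three-manifold is shown to be its Chern-Simons invariant times the $N$th power of the order of its first homology, the order being read as zero when it is infinite. This proves a prediction of Chen, Kuppum and Srinivasan, previously known in rank one and for integral homology spheres. The formula allows colored ribbon graphs in the manifold. It also continues to roots of unity too small for the Weyl alcove to contain a weight, with a new Kirby color and an explicit smaller exponent.
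\end{abstract}

\section*{Introduction}

For a closed connected oriented three-manifold $M$, let $h(M)$ be the order of $H_1(M;\ZZ)$ if this is finite and $0$ otherwise. Chen, Kuppum and Srinivasan \cite{CKS09} proved that for quantum $\mathfrak{sl}_2$ at a root of unity of odd order, the Hennings invariant of $M$ is $h(M)$ times its Witten-Reshetikhin-Turaev invariant. Following \cite{CDGS17}, the latter will be called the Chern-Simons invariant. The case $h(M)=0$ was due to Ohtsuki \cite{Oht95}, and the formula had been conjectured by Kerler, who found it for lens spaces \cite{Ker96}. Chen, Yu and Zhang \cite{CYZ12} obtained it at roots of even order.

In \cite[Remark 1.2]{CKS09} it is predicted that the formula survives in higher rank with $h(M)$ raised to some power. The closest earlier result is that of Cheong, Doser, Gray and Sawin \cite{CDGS17}: for every simple Lie algebra the two invariants agree on integral homology spheres, where the power cannot be seen. They identify two obstacles to going further. The center of the small quantum group is not known, and its nilpotent elements need not square to zero, so that the general relationship might be complicated.

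This paper proves the prediction and finds the power. Suppose the Lie algebra has $N$ positive roots. Then at every root of unity where the Chern-Simons invariant is defined, for every lattice of weights, and for every $M$,
\[
\hen(M)=h(M)^{N}\cs(M).
\]
The same holds when $M$ contains a ribbon graph colored by arbitrary modules of the small quantum group.

The formula continues to roots of unity $q$ of small order, where the Hennings invariant still exists but the Weyl alcove is empty. There an explicit combination of Weyl modules turns out to be a Kirby color, and the formula holds for the resulting invariant with $N$ replaced by
\[
d=\#\{\beta>0 \mid q^{2\br{\rho,\beta}}\neq 1\}.
\]
(For odd orders, under mild restrictions, $2d$ is the Krull dimension of the cohomology ring of the small quantum group \cite{BNPP14}.) Combined with a theorem of Habiro and L\^e \cite{HL16}, this identifies the values of their unified invariant at these small roots with Hennings invariants. The only roots not treated are those where the order of $q^2$ is at most the ratio $D\in\{1,2,3\}$ of the squared root lengths. None of these carries a Chern-Simons invariant.

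As in \cite{CKS09,CDGS17}, the labels on a surgery link are exchanged one component at a time. The two inputs that make this possible are obtained differently here, and neither needs a description of the center or an integral form of the generic quantum group.

Section One writes the integral as a limit of traces on baby Verma modules of nonintegral highest weight. This is close to the comparison of small and unrolled quantum groups by De Renzi, Geer and Patureau-Mirand \cite{DGP20}, and the coefficients are the modified dimensions of \cite{GP13}.

Section Two shows by Kirby calculus that the central element attached to a null-homologous component is a combination of Drinfel'd images of quantum traces. Statements of this kind are approached algebraically in \cite{CKS09,CDGS17}. The argument here presents the knot exterior as the trace of a module endomorphism, in the spirit of the Turaev-Viro endomorphisms studied by Gilmer \cite{Gil97}.

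Section Three uses the limit formula to compare the two functionals on a component of framing $f$. Each of $d$ positive roots contributes a factor of $f$. The Kirby color property is deduced from this comparison. Arbitrary linking matrices are then reached by Ohtsuki's stabilization with lens spaces \cite{Oht96}, as in \cite{CKS09}. Colored knots are placed in the lens spaces to keep their invariants nonzero, a device also used in \cite{BCL14}.

\section{Small Quantum Groups and their Deformations}

\subsection{The Small Quantum Group}

The unproved facts in this subsection are standard. See \cite{Lus90,Lus93,Saw06}, and for nonintegral weights \cite{GP13,HY10,Rup19}.

\subsubsection{Lie algebra and root of unity}
Let $\lieg$ be a complex simple Lie algebra with Cartan subalgebra $\lieh$, simple roots $\alpha_i$, positive roots $\Phi^+$, Weyl group $\Weyl$, root lattice $\Lambda_r$ and weight lattice $\Lambda$. Put $N=|\Phi^+|$ and let $\rho$ be half the sum of the positive roots. Short roots have squared length $2$, long roots have squared length $2D$, and $\beta^\vee=2\beta/\br{\beta,\beta}$. Products over $\beta$ are over $\Phi^+$ unless otherwise indicated.

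Fix a lattice $X$ with $\Lambda_r\subset X\subset\Lambda$ and a rational number $t$. For $a\in\CC$ write $q^a=e^{2\pi i ta}$ and $\{a\}=q^a-q^{-a}$. Let $l'$ be the order of $q^2$, and \emph{assume throughout that $l'>D$}. The order $m_\beta$ of $q^{\br{\beta,\beta}}$ is then at least $2$, and
\begin{equation}\label{eq:sign}
q^{m_\beta\br{y,\beta}}=\pm1\qquad\text{for } y\in\Lambda .
\end{equation}
For $y\in\lieh^*$ define
\[
\theta(y)=q^{\br{y,y+2\rho}},\qquad
\delta(y)=\prod_\beta\{\br{y,\beta}\}=\sum_{w\in\Weyl}\sgn(w)\,q^{2\br{w\rho,y}},
\]
and let $\Phi_y$ be the set of $\beta\in\Phi^+$ with $q^{2\br{y,\beta}}=1$. Put
\[
d=N-|\Phi_\rho| .
\]
No simple root lies in $\Phi_\rho$, so $d\geq1$.

\subsubsection{The Weyl alcove}
Let $Y$ be the lattice spanned by the $m_\beta\beta$. The affine Weyl group $\Weyl_l=\Weyl\ltimes Y$ acts on $X$ by the translated action $w\cdot\mu=w(\mu+\rho)-\rho$. It is generated by the reflections in the walls $\br{\mu+\rho,\beta^\vee}\in m_\beta\ZZ$. Each $\mu$ on no wall has trivial stabilizer, and its orbit contains exactly one point of the \emph{Weyl alcove}
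\[
X^l=\{\mu\in X\mid 0<\br{\mu+\rho,\beta^\vee}<m_\beta\text{ for all }\beta\in\Phi^+\}.
\]
Thus $X^l$ is nonempty if and only if it contains $0$, if and only if $d=N$. Call this the \emph{classical range}. It is where the Chern-Simons invariant is usually defined, and an alcove can contain a weight only when $l'>D$.

\subsubsection{The algebras}
Let $\Ut$ be the Hopf algebra generated by $E_i$, $F_i$ and grouplikes $K_\gamma$, $\gamma\in X$, with
\begin{gather*}
K_\gamma K_{\gamma'}=K_{\gamma+\gamma'},\qquad
K_\gamma E_i=q^{\br{\gamma,\alpha_i}}E_iK_\gamma,\qquad
K_\gamma F_i=q^{-\br{\gamma,\alpha_i}}F_iK_\gamma,\\
[E_i,F_j]=\delta_{ij}\frac{K_{\alpha_i}-K_{-\alpha_i}}{\{\br{\alpha_i,\alpha_i}/2\}},\\
\Delta E_i=E_i\otimes K_{\alpha_i}+1\otimes E_i,\qquad
\Delta F_i=F_i\otimes 1+K_{-\alpha_i}\otimes F_i ,
\end{gather*}
in which the $E_i$ and the $F_i$ generate the positive and negative parts $u^\pm$ of Lusztig's small quantum group. As a vector space $\Ut=u^-\otimes\CC[X]\otimes u^+$. The algebras $u^\pm$ are Nichols algebras, graded by $\Lambda_r$, with
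\begin{equation}\label{eq:hilbert}
\sum_\kappa \dim u^\pm_{\pm\kappa}\;e^\kappa=\prod_\beta\frac{1-e^{m_\beta\beta}}{1-e^{\beta}} .
\end{equation}
Put $\eta=\sum_\beta m_\beta\beta$. The top components, of degrees $\pm(\eta-2\rho)$, are spanned by single elements $\Etop$ and $\Ftop$. Write $\int y_\pm$ for the coefficient of this element in $y_\pm\in u^\pm$. The algebra $u^-$ is local, and each of its nonzero left ideals contains $\Ftop$.

Let $X_0=\{\gamma\in X\mid q^{\br{\gamma,\mu}}=1\text{ for all }\mu\in X\}$ and let $G$ be the finite group $X/X_0$. The \emph{small quantum group} is
\[
u=\Ut/(K_\gamma-1\mid\gamma\in X_0).
\]
For $X=\Lambda$ this is the algebra $u_{\mathbf s}$ of \cite{CDGS17}. For $X=\Lambda_r$ and $q$ of odd order prime to $D$ and $|\Lambda/\Lambda_r|$, it is Lusztig's original algebra. All modules below are finite dimensional.

\subsubsection{Weight modules}\label{p:weight}
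A \emph{weight module} is an $\lieh^*$-graded $\Ut$-module on which $E_i,F_i$ have degrees $\pm\alpha_i$ and $K_\gamma$ acts in weight $y$ by $q^{\br{\gamma,y}}$. Weight modules are braided by
\[
R=q^{\br{\,\cdot\,,\,\cdot\,}}\sum_\kappa\Theta_\kappa,\qquad
\Theta_\kappa\in u^+_\kappa\otimes u^-_{-\kappa},\quad \Theta_0=1\otimes1 .
\]
Call a weight module \emph{integral} if its weights lie in $X$, in which case it is a $u$-module. This $R$ and the element $K_{2\rho}$ make $u$ a ribbon Hopf algebra. For a $u$-module $V$ put
\[
\qtr_V(a)=\tr_V(K_{2\rho}a),\qquad z_V=(1\otimes\qtr_V)(R_{21}R).
\]
Let $r\in u$ be the positive twist. Both $r$ and $z_V$ are central.

These elements have counterparts on nonintegral weight modules. The twist, that is the right partial quantum trace of the braiding, is an endomorphism of every weight module. Writing $\Theta_\kappa=\sum E'\otimes F'$, it acts in weight $y$ as
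\begin{equation}\label{eq:casimir}
\theta(y)\,\Omega,\qquad\text{where }\ \Omega=\sum_\kappa q^{2\br{\rho,\kappa}}K_\kappa\sum F'E'\in\Ut .
\end{equation}
If $V$ is integral, the formula for $z_V$ defines an element of $\Ut$, which acts as an endomorphism of every weight module.

For $y\in\lieh^*$ let $Z(y)$ be the \emph{baby Verma module}, free over $u^-$ on a vector $v_y$ of weight $y$ killed by the $E_i$. Evaluating on $v_y$ shows that the twist acts on $Z(y)$ by the scalar $\theta(y)$, and $z_V$ by the scalar
\[
\chi_V(y)=\sum_\nu\dim V_\nu\;q^{2\br{\nu,y+\rho}} .
\]

\subsubsection{Weyl modules}
For dominant $\mu\in X$, the Weyl module $V_\mu$ of Lusztig's quantum group is an integral weight module, and links colored by these modules have their usual quantum invariants. Write $\qtr_\mu$ for its quantum trace and $\qdim V_\mu=\qtr_\mu(1)$.

\begin{lemma}\label{lm:linkage}
The quantum trace of any $u$-module is a sum of quantum traces of integral weight modules. If $V$ is integral, then $\theta$ and $\chi_V$ are functions on $X$ invariant under $X_0$ and $\Weyl_l$, and for $f\in\ZZ$ and dominant $\mu\in X$
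\[
\qtr_\mu(r^fz_V)=\qdim V_\mu\cdot\theta(\mu)^f\chi_V(\mu).
\]
\end{lemma}

\begin{proof}
A simple $u$-module is a quotient of some $Z(\nu)$ with $\nu\in X$. Since $u^-$ is local, every proper submodule of $Z(\nu)$ lies in the sum of the lower weight spaces. So there is a unique maximal submodule, and it is graded. The simple quotient $L(\nu)$ is therefore an integral weight module, which proves the first sentence.

Invariance under $X_0$ is clear, invariance under $Y$ follows from \eqref{eq:sign}, and $\theta$ is visibly invariant under $\Weyl$. Let $k$ be the residue of $\br{\nu+\rho,\alpha_i^\vee}$ modulo $m_{\alpha_i}$, with $0\le k<m_{\alpha_i}$. Then $F_i^kv_\nu$ is nonzero and is killed by all $E_j$, so $\chi_V(\nu)=\chi_V(\nu-k\alpha_i)$. Modulo $Y$, the weight $\nu-k\alpha_i$ is the translated reflection of $\nu$ in $\alpha_i$. Hence $\chi_V$ is invariant under $\Weyl_l$.

By Weyl's formula and \eqref{eq:hilbert},
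\[
\ch V_\mu=\sum_{w\in\Weyl}\sgn(w)\sum_{(k_\beta)\geq0}\ch Z\Bigl(w\cdot\mu-\sum_\beta k_\beta m_\beta\beta\Bigr).
\]
The characters of the $L(\nu)$ are unitriangular. So each composition factor of $V_\mu$ occurs in some $Z(\nu)$ with $\nu\in\Weyl_l\cdot\mu$, and $r^fz_V$ acts on it by $\theta(\mu)^f\chi_V(\mu)$. The last formula follows.
\end{proof}

\begin{lemma}\label{lm:a}
The limit
\[
a(\mu)=\lim_{\varepsilon\to0}\frac{\delta(\mu+\rho+\varepsilon\rho)}{\delta(\rho+\varepsilon\rho)}
\]
exists for all $\mu\in X$ and depends only on the class of $\mu$ in $G$. For dominant $\mu$,
\[
a(\mu)=\qdim V_\mu\prod_{\beta\in\Phi_{\mu+\rho}}\frac{\br{\rho,\beta}}{\br{\mu+\rho,\beta}} .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be dominant. By Weyl's formula, $\delta((1+\varepsilon)(\mu+\rho))/\delta((1+\varepsilon)\rho)$ tends to $\qdim V_\mu$. Factor by factor, $\delta(\mu+\rho+\varepsilon\rho)/\delta((1+\varepsilon)(\mu+\rho))$ tends to the displayed product. Finally, $\delta$ is periodic under $X_0$, and each class in $G$ contains a dominant weight.
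\end{proof}

\subsection{The Integral as a Limit of Traces}

\subsubsection{The Hennings functional}
Define $\hen\in u^*$ by
\[
\hen(y_-K_\gamma y_+)=
\begin{cases}\int y_-\int y_+&\text{if }\gamma\equiv\eta-2\rho \pmod{X_0},\\ 0&\text{otherwise.}\end{cases}
\]
It is a left integral, that is, $(1\otimes\hen)\Delta(a)=\hen(a)1$. The algebra $u$ is unimodular, being the quotient of the Drinfel'd double of its Borel subalgebra by central grouplikes. Hence $\hen(ab)=\hen(bS^2(a))$ by Radford \cite{Rad94}. Equivalently,
\[
\tau(a)=\hen(K_{-2\rho}a)
\]
is a trace on $u$.

\subsubsection{A family of algebras}
For $x\in\lieh^*$ let
\[
u_x=\Ut/(K_\gamma-q^{\br{\gamma,x}}\mid\gamma\in X_0),
\]
so that $u_0=u$. The Cartan part of $u_x$ has a basis of orthogonal idempotents $[\mu]$, $\mu\in G$, with $K_\gamma=\sum_\mu q^{\br{\gamma,\mu+x}}[\mu]$. Use the products $y_-[\mu]y_+$ to identify every $u_x$ with the vector space $u$. In these terms the only relations that depend on $x$ are those for $[E_i,F_i]$. The multiplication, and the image of any element of $\Ut$, vary continuously with $x$. The fixed functional $\tau$ is now defined on each $u_x$. Expanding $[\mu]$ in the $K_\gamma$ at $x=0$ gives
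\begin{equation}\label{eq:tau}
\tau(y_-[\mu]y_+)=c_0\,q^{-\br{\eta,\mu}}\textstyle\int y_-\int y_+
\end{equation}
with a constant $c_0\ne0$.

\begin{lemma}\label{lm:trace}
The functional $\tau$ is a trace on every $u_x$.
\end{lemma}

\begin{proof}
It is enough to show that $\tau(ab-ba)$ is independent of $x$ when $b=y_-[\mu]y_+$ and $a$ is one of the generators $[\nu],E_i,F_i$. For $a=[\nu]$ the commutator itself does not involve $x$. For $a=E_i$,
\[
E_ib-bE_i=[E_i,y_-][\mu]y_++y_-[\mu+\alpha_i]E_iy_+-y_-[\mu]y_+E_i .
\]
Only the first term depends on $x$, and $\tau$ kills it because its factors in $u^-$ are not of top degree. The case $a=F_i$ is symmetric.
\end{proof}

\begin{proposition}\label{pr:limit}
There is a constant $c\neq0$ such that for $x=\varepsilon\rho$ with $\varepsilon\ne0$ small, and all $a\in u_x$,
\[
\tau(a)=\frac{c}{\prod_\beta\{m_\beta\br{x,\beta}\}}\sum_{\mu\in G}\delta(\mu+\rho+x)\,\tr_{Z(\mu+x)}(a).
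\]
\end{proposition}

\begin{proof}
Define $s(y)$ by $\Etop\Ftop v_y=s(y)v_y$. This is the Shapovalov determinant in the top degree. The formula of Heckenberger and Yamane \cite{HY10} for that determinant gives
\[
s(y)=c_1\prod_\beta\prod_{k=1}^{m_\beta-1}\bigl\{\br{y+\rho,\beta}-k\br{\beta,\beta}/2\bigr\}
=c_2\,\frac{\prod_\beta\{m_\beta\br{y+\rho,\beta}\}}{\delta(y+\rho)}
\]
with nonzero constants $c_1,c_2$. By \eqref{eq:sign}, for $\mu\in X$,
\begin{equation}\label{eq:shap}
s(\mu+x)=c_2\,q^{\br{\eta,\mu+\rho}}\,\frac{\prod_\beta\{m_\beta\br{x,\beta}\}}{\delta(\mu+\rho+x)}\neq0 .
\end{equation}
Every nonzero submodule of $Z(\mu+x)$ contains $\Ftop v_{\mu+x}$ and hence $v_{\mu+x}$. So these $u_x$-modules are simple. The element $\Ftop[\mu]\Etop$ has trace $s(\mu+x)$ on $Z(\mu+x)$, and trace $0$ on $Z(\nu+x)$ for $\nu\ne\mu$ in $G$. So they are pairwise nonisomorphic. Since $\dim u_x=|G|(\dim u^-)^2$, the algebra $u_x$ is the product of their endomorphism algebras.

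By Lemma \ref{lm:trace}, $\tau$ is therefore a linear combination of the $\tr_{Z(\mu+x)}$. Evaluating on $\Ftop[\mu]\Etop$ and using \eqref{eq:tau} shows that the coefficients are $c_0q^{-\br{\eta,\mu}}/s(\mu+x)$. Now substitute \eqref{eq:shap} and use $q^{2\br{\eta,\mu}}=1$.
\end{proof}

\section{Invariants of Tangles}

\subsection{Labeled Diagrams and Surgery}

\subsubsection{The universal invariant}
A \emph{diagram} is a framed oriented ribbon graph in $S^3$ with a red part and a blue part. The red components are circles labeled by $\hen$. The blue part has edges colored by $u$-modules and coupons colored by intertwiners. By linearity, a blue circle may be labeled by any combination of quantum traces. The universal invariant of $u$ assigns a scalar $\br{\,\cdot\,}$ to each diagram, multiplicatively under split union. It has the following standard properties \cite{Hen96,Hab06,DGP18}.

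\begin{enumerate}
\item[(T1)] Let $\Knot$ be a circle of framing $f$ in a diagram. Cutting $\Knot$ open and resetting its framing to $0$ gives a tangle whose universal invariant is a central element $z_\Knot\in u$. If $\Knot$ is labeled by $\phi$, the diagram has value $\phi(r^fz_\Knot)$.
\item[(T2)] Consider a tangle with all endpoints at the bottom, made of blue and red pieces and of unlabeled arcs with adjacent endpoints, oriented as in a bottom tangle. Its value is an invariant vector in a tensor product, to which each unlabeled arc contributes the adjoint module $u_{\mathrm{ad}}$. Crossings with the pair of ends of such an arc act by the braiding of $u_{\mathrm{ad}}$. Joining two neighboring arcs into a red circle acts by the intertwiner $a\otimes b\mapsto\hen(ab)$.
\item[(T3)] The value of a diagram or tangle is unchanged when a red component is reoriented, or when any strand is slid over a red component.
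\end{enumerate}

\subsubsection{Three-manifold invariants}
Let $L$ be a framed link, $\Gamma$ a blue graph in its complement, and $M$ the result of surgery on $L$. Let $\sigma_\pm$ be the numbers of positive and negative eigenvalues of the linking matrix of $L$. Write $L^\phi$ for $L$ with every component labeled by $\phi$, and when $\phi(r^{\pm1})\ne0$ put
\begin{equation}\label{eq:surgery}
\phi(M,\Gamma)=\br{L^\phi\cup\Gamma}\;\phi(r)^{-\sigma_+}\phi(r^{-1})^{-\sigma_-}.
\end{equation}
Call such a $\phi$ a \emph{Kirby color} if, in the diagrams $L^\phi\cup\Gamma$, a component labeled by $\phi$ may be reoriented and any strand may be slid over it. In that case \eqref{eq:surgery} is an invariant of the pair $(M,\Gamma)$, by Kirby's theorem in the form used in \cite{RT91}. For $\phi=\hen$ it is the \emph{Hennings invariant}.

\subsection{The Universal Invariant of a Null-Homologous Component}

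In this subsection assume $\hen(r^{\pm1})\ne0$. Let $\Knot$ be a zero-framed circle in a diagram, having linking number zero with every other red component. No condition is placed on its linking with the blue part.

\begin{lemma}\label{lm:disk}
The diagram can be changed, multiplying $z_\Knot$ by a nonzero scalar, so that $\Knot$ is a zero-framed unknot bounding a disk which meets each red component either not at all or in two points of opposite sign.
\end{lemma}

\begin{proof}
The knot $\Knot$ can be unknotted by crossing changes. Realize each by blowing up a $\pm1$-framed red unknot, through which the two strands of $\Knot$ pass in opposite directions. By (T3) this multiplies $z_\Knot$ by $\hen(r^{\pm1})$. The new component has linking number zero with $\Knot$, so the framing of $\Knot$ stays $0$. Now $\Knot$ bounds a disk $\Sigma$, transverse to the rest of the diagram and missing the coupons. Each red component meets $\Sigma$ algebraically zero times.

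Suppose a red component $Q$ meets $\Sigma$ more than twice. Some two intersection points are consecutive along $Q$ and have opposite signs. The subarc of $Q$ between them leaves $\Sigma$ and returns to it on the same side. Join the two points by an arc in $\Sigma$ missing all other strands, push this arc slightly to the other side of $\Sigma$, and perform band surgery on $Q$ along it. This splits $Q$ into a component $Q_1$ meeting $\Sigma$ in just these two points, and a component $Q_2$ with two fewer intersections than $Q$. At the site of the surgery add a small zero-framed red unknot $O$, disjoint from $\Sigma$, whose spanning disk meets each of $Q_1$ and $Q_2$ once.

Sliding $Q_1$ over $Q_2$ along an arc in that small disk turns $Q_1$ back into $Q$, and the framings of $Q_1,Q_2$ can be chosen so that the framing of $Q$ is recovered. After this slide $O$ is a meridian of $Q_2$. By slides over $O$, the pair $Q_2\cup O$ then splits off as a Hopf link presenting $S^3$. So the modification multiplies $z_\Knot$ by $\hen(r)\hen(r^{-1})$. Repeat until no red component meets $\Sigma$ more than twice.
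\end{proof}

\begin{proposition}\label{pr:span}
The element $z_\Knot$ is a linear combination of elements $z_V$, with $V$ a $u$-module.
\end{proposition}

\begin{proof}
Take the diagram in the form given by Lemma \ref{lm:disk}, and let $g$ be the number of red components meeting $\Sigma$. Isotope the part other than $\Knot$ into a tangle $T$ with all endpoints at the bottom, closed off by nested cups, in such a way that $\Knot$ encircles the left legs of the cups. These legs are the strands through $\Sigma$.

Because its two intersections have opposite signs, each of the $g$ red components contributes two arcs to $T$. One has both ends among the left legs, and the other has both ends among the right legs. After permuting the intersection points by an isotopy of $\Sigma$, the blue legs are outermost and the two ends of each such arc are adjacent and oriented as in a bottom tangle. By (T2), $T$ gives an invariant vector $w\in P\otimes P'$ and the cups give an intertwiner $b\colon P\otimes P'\to\CC$. Here
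\[
P=V'\otimes u_{\mathrm{ad}}^{\otimes g},\qquad P'=u_{\mathrm{ad}}^{\otimes g}\otimes (V')^*,
\]
and $V'$ is the tensor product of the colors, or their duals, of the blue strands through $\Sigma$. The opened component $\Knot$ makes one double braiding with $P$, so
\[
z_\Knot=(1\otimes\phi)(R_{21}R),\qquad\text{where }\phi(a)=b\bigl((a\otimes1)w\bigr).
\]

Define an intertwiner $b'\colon P'\to P^*$ by $b(p\otimes p')=b'(p')(K_{2\rho}p)$. Then $A=(1\otimes b')w$ is an invariant vector of $P\otimes P^*$, which is to say a $u$-linear endomorphism of $P$, and $\phi(a)=\tr_P(K_{2\rho}aA)$. The generalized eigenspaces $P_\lambda$ of $A$ are submodules. On $P_\lambda$ the operator $A-\lambda$ is nilpotent and commutes with $K_{2\rho}a$. Hence $\phi=\sum_\lambda\lambda\qtr_{P_\lambda}$, and $z_\Knot=\sum_\lambda\lambda z_{P_\lambda}$.
\end{proof}

\section{Chern-Simons and Hennings Invariants}

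\subsection{Comparison of the Two Functionals}

\subsubsection{The Chern-Simons functional}
In the classical range let $\cs$ be the usual functional
\begin{equation}\label{eq:cs}
\cs=\sum_{\mu\in X^l}\qdim V_\mu\;\qtr_\mu .
\end{equation}
Outside the classical range, choose a set $\mathcal S$ of dominant representatives for the classes in $G$, and define
\begin{equation}\label{eq:cs-small}
\cs=\sum_{\mu\in\mathcal S}q^{2\br{\rho,\mu+\rho}}
\Bigl(\prod_{\beta\in\Phi_{\mu+\rho}}\frac{\br{\rho,\beta}}{\br{\mu+\rho,\beta}}\Bigr)\qtr_\mu .
\end{equation}
In either case $\cs$ is a combination of quantum traces, so a circle labeled by it is blue.

\subsubsection{Twisted central elements}

\begin{proposition}\label{pr:moment}
There is a constant $C\neq0$ such that for every $u$-module $V$ and every $f\in\ZZ$
\[
\hen(r^fz_V)=C\,f^{\,d}\,\cs(r^fz_V).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lm:linkage} one may take $V$ to be an integral weight module, so that $z_V$ comes from $\Ut$. For $x=\varepsilon\rho$ put
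\[
r_x=\Omega\sum_{\nu\in G}\theta(\nu)[\nu]\in u_x .
\]
By \eqref{eq:casimir} $r_0=r$, so $r_x$ is invertible for small $\varepsilon$. By continuity
\[
\hen(r^fz_V)=\lim_{\varepsilon\to0}\tau(K_{2\rho}\,r_x^f\,z_V).
\]

The twist acts on $Z(\mu+x)$ by $\theta(\mu+x)$. So by \eqref{eq:casimir}, $r_x$ acts on the weight space of weight $\mu+x-\kappa$ by
\[
\frac{\theta(\mu+x)\,\theta(\mu-\kappa)}{\theta(\mu+x-\kappa)}=\theta(\mu)\,q^{2\br{\kappa,x}} .
\]
With \eqref{eq:hilbert} this gives
\[
\tr_{Z(\mu+x)}(K_{2\rho}r_x^fz_V)=\theta(\mu)^f\chi_V(\mu+x)\,q^{2\br{\rho,\mu+x}}
\prod_\beta\sum_{k=0}^{m_\beta-1}q^{-2k\br{\rho-fx,\beta}} .
\]
If $f=0$, the factor belonging to any simple root vanishes. Then Proposition \ref{pr:limit} gives $\hen(z_V)=0$, as claimed. If $f\ne0$, then by \eqref{eq:sign} the product over $\beta$ equals
\[
\frac{q^{2\br{\rho,\rho-fx}}}{\delta(\rho-fx)}\prod_\beta\bigl(1-q^{2fm_\beta\br{x,\beta}}\bigr).
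\]
Each ratio $(1-q^{2fm_\beta\br{x,\beta}})/\{m_\beta\br{x,\beta}\}$ tends to $-f$. Therefore Proposition \ref{pr:limit} gives
\begin{equation}\label{eq:prelimit}
\hen(r^fz_V)=c\,(-f)^N\lim_{\varepsilon\to0}\sum_{\mu\in G}
\theta(\mu)^f\chi_V(\mu+x)\,q^{2\br{\rho,\mu+\rho}}\,\frac{\delta(\mu+\rho+x)}{\delta(\rho-fx)} .
\end{equation}
The ratio $\delta(\rho-fx)/\delta(\rho+x)$ tends to $(-f)^{|\Phi_\rho|}$. So by Lemma \ref{lm:a}
\begin{equation}\label{eq:moment}
\hen(r^fz_V)=c\,(-f)^{d}\sum_{\mu\in G}a(\mu)\,q^{2\br{\rho,\mu+\rho}}\,\theta(\mu)^f\chi_V(\mu).
\end{equation}

Outside the classical range, the sum in \eqref{eq:moment} is $\cs(r^fz_V)$ by Lemmas \ref{lm:linkage} and \ref{lm:a}, and the proof is complete.

In the classical range $a(\mu)=\delta(\mu+\rho)/\delta(\rho)$. This is alternating under the translated action of $\Weyl$, while $\theta^f\chi_V$ is invariant. Averaging over $\Weyl$ turns the sum in \eqref{eq:moment} into
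\[
\frac{\delta(\rho)}{|\Weyl|}\sum_{\mu\in G}a(\mu)^2\,\theta(\mu)^f\chi_V(\mu).
\]
The summand is a $\Weyl_l$-invariant function on $X$ which vanishes on the walls. Its mean value is therefore $|\Weyl|/[X:Y]$ times its sum over $X^l$. On $X^l$ one has $a(\mu)=\qdim V_\mu$, so by Lemma \ref{lm:linkage} that sum is $\cs(r^fz_V)$. Thus the sum in \eqref{eq:moment} is $\cs(r^fz_V)$ times the nonzero constant $\delta(\rho)|G|/[X:Y]$.
\end{proof}

\subsubsection{Nondegeneracy}

\begin{proposition}\label{pr:defined}
The four numbers $\hen(r^{\pm1})$ and $\cs(r^{\pm1})$ are all zero or all nonzero. They are nonzero if and only if
\begin{equation}\label{eq:criterion}
\theta(\gamma)=1\quad\text{for every }\gamma\in X\text{ with }2\gamma\in X_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $f=\pm1$ and $g_f=\sum_{\mu\in G}\theta(\mu)^f$. For $\gamma\in\Lambda_r$, the substitution $\mu\mapsto\mu+f\gamma$ in $g_f$ gives
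\[
\sum_{\mu\in G}\theta(\mu)^fq^{2\br{\gamma,\mu+\rho}}=q^{-f\br{\gamma,\gamma}}g_f .
\]
Expand $\delta$ as a sum over $\Weyl$ and apply this with $\gamma=\rho+w\rho$ to obtain
\[
\sum_{\mu\in G}\theta(\mu)^fq^{2\br{\rho,\mu+\rho}}\delta(\mu+\rho+x)=q^{-2f\br{\rho,\rho}}\,g_f\,\delta(x-f\rho).
\]
Since $\delta(x-f\rho)=(-f)^N\delta(\rho-fx)$, equation \eqref{eq:prelimit} with $V$ trivial gives $\hen(r^f)=c\,q^{-2f\br{\rho,\rho}}g_f$. Now $g_{-1}=\overline{g_1}$, and
\[
|g_1|^2=\sum_{\gamma\in G}\theta(\gamma)\sum_{\mu\in G}q^{2\br{\gamma,\mu}}
=|G|\sum_{\gamma\in G,\ 2\gamma=0}\theta(\gamma).
\]
On the subgroup $\{2\gamma=0\}$ the function $\theta$ is a character, so this is nonzero exactly when \eqref{eq:criterion} holds. Proposition \ref{pr:moment} transfers the conclusion to $\cs$.
\end{proof}

\begin{remark}
It is asserted in \cite[\S3.1.2]{CDGS17} that $\hen(r^{\pm1})$ never vanishes, but \eqref{eq:criterion} can fail. For $\mathfrak{sl}_2$ with $X=\Lambda$, $t=1/l$ and $l$ odd, the weight $\gamma=l\rho$ has $2\gamma\in X_0$ and $\theta(\gamma)=-1$.
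\end{remark}

\subsection{Exchanging Labels}

In this subsection assume \eqref{eq:criterion}.

\begin{lemma}\label{lm:exchange}
Let $\Knot$ be a red component of framing $f$ having linking number zero with every other red component. The value of the diagram is $Cf^d$ times the value obtained by relabeling $\Knot$ with $\cs$.
\end{lemma}

\begin{proof}
By (T1) the two values are $\hen(r^fz_\Knot)$ and $\cs(r^fz_\Knot)$. Apply Propositions \ref{pr:span} and \ref{pr:moment}.
\end{proof}

\begin{proposition}\label{pr:kirby}
The functional $\cs$ is a Kirby color.
\end{proposition}

\begin{proof}
Let $\Knot$ be a circle of framing $f$ labeled by $\cs$ in an entirely blue diagram. If $f\neq0$, then by Lemma \ref{lm:exchange} the value of the diagram is $(Cf^d)^{-1}$ times its value with $\Knot$ red. By (T3) it is unchanged by reorienting $\Knot$ or sliding a strand over $\Knot$.

Suppose $f=0$. Choose $e\geq1$ with $\theta(\mu)^e=1$ for all $\mu\in X$. The central element $r^e-1$ kills every simple module and so is nilpotent. Therefore
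\begin{equation}\label{eq:periodic}
\qtr_P(r^eA)=\qtr_P(A)
\end{equation}
for every $u$-module $P$ and every $u$-linear endomorphism $A$ of $P$. Change the framing of $\Knot$ from $0$ to $e$, and consider one term $\qtr_\mu$ of its label. In the original diagram, and in the reoriented one, the change inserts $r^e$ on the strand $\Knot$. In the diagram after a slide, it inserts $r^e$ on the tensor product coloring $\Knot$ and the strand now parallel to it. Cutting the diagram at that place and applying \eqref{eq:periodic} shows that none of these values changes. So the case $f=0$ follows from the case $f=e$.
\end{proof}

Thus \eqref{eq:surgery} defines an invariant $\cs(M,\Gamma)$ for every blue graph $\Gamma$. In the classical range, for $\Gamma$ empty or colored by tilting modules, it is the usual Chern-Simons invariant \cite{RT91,Saw06}. By (T1) and Proposition \ref{pr:span}, the value of a blue diagram depends on $\cs$ only through the numbers $\cs(r^fz_V)$. In particular, by Lemmas \ref{lm:linkage} and \ref{lm:a}, the choice of $\mathcal S$ in \eqref{eq:cs-small} is immaterial.

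\subsection{Relationship of the Invariants on All Three-Manifolds}

\begin{proposition}\label{pr:links}
Assume \eqref{eq:criterion}. Let $L$ be a framed link with $m$ components and linking matrix $B$, and let $\Gamma$ be a blue graph in its complement. Then
\begin{equation}\label{eq:links}
\br{L^{\hen}\cup\Gamma}=C^m(\det B)^d\,\br{L^{\cs}\cup\Gamma}.
\end{equation}
\end{proposition}

\begin{proof}
If $B$ is diagonal, apply Lemma \ref{lm:exchange} to the components of $L$ in turn. Those already relabeled become part of the blue graph.

By (T3) and Proposition \ref{pr:kirby}, both sides of \eqref{eq:links} are unchanged by reorienting components of $L$ and sliding them over each other. These moves realize every congruence of $B$ over $\ZZ$. So \eqref{eq:links} holds whenever $B$ is congruent to a diagonal matrix.

In general, $B$ is congruent to the direct sum of a nonsingular matrix and a zero matrix. Ohtsuki's diagonalization lemma \cite{Oht96} says that a nonsingular symmetric integer matrix becomes congruent over $\ZZ$ to a diagonal one after taking its direct sum with a suitable nonsingular diagonal integer matrix. So there are nonzero integers $n_1,\dots,n_k$ such that $B\oplus\operatorname{diag}(n_1,\dots,n_k)$ is congruent to a diagonal matrix.

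Let $U_j$ be an unknot of framing $n_j$, and let $O_j$ be a zero-framed meridian of it labeled by $\cs$. Place these $k$ Hopf links so that they are split from each other and from $L\cup\Gamma$. Add the $U_j$ to $L$ and the $O_j$ to $\Gamma$. By the previous paragraphs, \eqref{eq:links} holds for the enlarged pair, and also for each pair $(U_j,O_j)$ by itself:
\[
\br{U_j^{\hen}\cup O_j}=Cn_j^d\,\br{U_j^{\cs}\cup O_j}.
\]
The link $U_j\cup O_j$ is a surgery presentation of $S^3$ with $\sigma_+=\sigma_-=1$. Hence $\br{U_j^{\cs}\cup O_j}=\cs(r)\cs(r^{-1})\ne0$. Dividing the identity for the enlarged pair by these $k$ identities gives \eqref{eq:links}.
\end{proof}

\begin{theorem}\label{th:main}
Let $\lieg$ be a simple Lie algebra, $X$ a lattice between its root and weight lattices, and $q$ a root of unity with $q^2$ of order greater than $D$. The invariants $\hen$ and $\cs$ are defined for the same choices of these data, namely those satisfying \eqref{eq:criterion}. For these choices, every closed connected oriented three-manifold $M$, and every ribbon graph $\Gamma\subset M$ colored by $u$-modules,
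\[
\hen(M,\Gamma)=h(M)^{d}\,\cs(M,\Gamma),\qquad
d=\#\{\beta\in\Phi^+\mid q^{2\br{\rho,\beta}}\ne1\}.
\]
In particular, whenever the usual Chern-Simons invariant is defined, so is the Hennings invariant, and
\[
\hen(M)=h(M)^{|\Phi^+|}\cs(M).
\]
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{pr:defined}. Present $(M,\Gamma)$ by surgery on a link $L$ with $m$ components and linking matrix $B$, so that $h(M)=|\det B|$. If $\det B=0$, then both sides vanish by Proposition \ref{pr:links}, since $d\geq1$.

Otherwise $\sigma_++\sigma_-=m$ and $\det B=(-1)^{\sigma_-}h(M)$. By Proposition \ref{pr:moment},
\[
\hen(r)^{\sigma_+}\hen(r^{-1})^{\sigma_-}=C^m(-1)^{d\sigma_-}\cs(r)^{\sigma_+}\cs(r^{-1})^{\sigma_-}.
\]
Dividing \eqref{eq:links} by this gives the formula. In the classical range $d=|\Phi^+|$ and $\cs$ is given by \eqref{eq:cs}.
\end{proof}

\begin{remark}
The exponent really does drop at small roots. Take $\lieg=\mathfrak{sl}_3$, $X=\Lambda_r$ and $t=1/4$, so that $q=i$ and $d=2$. Here $X_0=4\Lambda_r$ and $Y=2\Lambda_r$, so \eqref{eq:criterion} holds. Of the four classes in $X/Y$, the class of $-\rho$ has $a(\mu)=0$, and the other three make up the orbit $\Weyl_l\cdot0$. So on the elements $r^fz_V$ the functional $\cs$ is a nonzero multiple of the quantum trace of the trivial module. Thus $\cs(M)=1$ and $\hen(M)=h(M)^2$ for all $M$, although $N=3$.
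\end{remark}

\subsection{The Unified Invariant at Small Roots of Unity}

Habiro and L\^e \cite{HL16} attach to an integral homology sphere $M$ an invariant $J_M$ which can be evaluated at every root of unity. Their variable is $q^2$ in the present notation. They call a linear combination of Weyl modules a \emph{strong Kirby color} at a root of unity if it is nonzero on the $\pm1$-framed unknots, and if the invariants of links colored by Weyl modules are unchanged by slides over a component carrying it. They show \cite[\S8]{HL16} that the surgery invariant of $M$ defined by any strong Kirby color is the value of $J_M$ at that root. Their constructions of such colors restrict the order of the root. This theorem of theirs is used only in the following corollary.

\begin{corollary}
For every root of unity $\xi$ of order greater than $D$, there are $t$ and $X$ with $q^2=\xi$ which satisfy \eqref{eq:criterion}. For any such choice and every integral homology sphere $M$,
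\[
J_M(\xi)=\cs(M)=\hen(M).
\]
\end{corollary}

\begin{proof}
Given \eqref{eq:criterion}, Proposition \ref{pr:kirby} shows that $\cs$ is a strong Kirby color. The equalities then follow from the theorem just quoted and Theorem \ref{th:main}. It remains to choose $t$ and $X$. Write $\xi=e^{2\pi ik/l'}$ with $k$ prime to $l'|\Lambda/\Lambda_r|$.

If $l'$ is odd, take $X=\Lambda_r$ and $t\in\frac1{l'}\ZZ$ with $q^2=\xi$. Then $G$ has odd order and \eqref{eq:criterion} holds trivially.

If $l'$ is even, take $X=\Lambda$ and $t=k/2l'$. Then $2\gamma\in X_0$ means $\br{\gamma,\Lambda}\subset l'\ZZ$, so $\gamma=l'y$ with $y$ in the lattice spanned by the $\beta^\vee$. Since $\br{y,\rho}\in\ZZ$, one has $\theta(\gamma)=e^{\pi ikl'\br{y,y}}$, where $\br{y,y}\in\frac2D\ZZ$. This is $1$ if $D$ divides $l'$. Otherwise $\lieg=G_2$ and $3\nmid l'$. In that case $\Lambda$ is an even lattice, so $l'^2\br{y,y}\in2\ZZ$. This forces $\br{y,y}\in2\ZZ$, and again $\theta(\gamma)=1$.
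\end{proof}

\begin{thebibliography}{BNPP14}

\bibitem[BCL14]{BCL14} A. Beliakova, Q. Chen and T. L\^e, On the integrality of the Witten-Reshetikhin-Turaev 3-manifold invariants, \emph{Quantum Topol.} 5 (2014).

\bibitem[BNPP14]{BNPP14} C. Bendel, D. Nakano, B. Parshall and C. Pillen, Cohomology for quantum groups via the geometry of the nullcone, \emph{Mem. Amer. Math. Soc.} 229 (2014).

\bibitem[CDGS17]{CDGS17} W. Cheong, A. Doser, M. Gray and S. F. Sawin, Relationship of the Hennings and Chern-Simons invariants for higher rank quantum groups, arXiv:1701.01423.

\bibitem[CKS09]{CKS09} Q. Chen, S. Kuppum and P. Srinivasan, On the relation between the WRT invariant and the Hennings invariant, \emph{Math. Proc. Cambridge Philos. Soc.} 146 (2009); arXiv:0709.2318.

\bibitem[CYZ12]{CYZ12} Q. Chen, C.-C. Yu and Y. Zhang, Three-manifold invariants associated with restricted quantum groups, \emph{Math. Z.} 272 (2012); arXiv:1002.3835.

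\bibitem[DGP18]{DGP18} M. De Renzi, N. Geer and B. Patureau-Mirand, Renormalized Hennings invariants and 2+1-TQFTs, \emph{Comm. Math. Phys.} 362 (2018).

\bibitem[DGP20]{DGP20} M. De Renzi, N. Geer and B. Patureau-Mirand, Nonsemisimple quantum invariants and TQFTs from small and unrolled quantum groups, \emph{Algebr. Geom. Topol.} 20 (2020), 3377--3422.

\bibitem[Gil97]{Gil97} P. Gilmer, Invariants for one-dimensional cohomology classes arising from TQFT, \emph{Topology Appl.} 75 (1997).

\bibitem[GP13]{GP13} N. Geer and B. Patureau-Mirand, Topological invariants from nonrestricted quantum groups, \emph{Algebr. Geom. Topol.} 13 (2013).

\bibitem[Hab06]{Hab06} K. Habiro, Bottom tangles and universal invariants, \emph{Algebr. Geom. Topol.} 6 (2006).

\bibitem[Hen96]{Hen96} M. Hennings, Invariants of links and 3-manifolds obtained from Hopf algebras, \emph{J. London Math. Soc.} 54 (1996).

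\bibitem[HL16]{HL16} K. Habiro and T. T. Q. L\^e, Unified quantum invariants for integral homology spheres associated with simple Lie algebras, \emph{Geom. Topol.} 20 (2016), 2687--2835.

\bibitem[HY10]{HY10} I. Heckenberger and H. Yamane, Drinfel'd doubles and Shapovalov determinants, \emph{Rev. Un. Mat. Argentina} 51 (2010); arXiv:0810.1621.

\bibitem[Ker96]{Ker96} T. Kerler, Genealogy of nonperturbative quantum-invariants of 3-manifolds: the surgical family, arXiv:q-alg/9601021.

\bibitem[Lus90]{Lus90} G. Lusztig, Quantum groups at roots of 1, \emph{Geom. Dedicata} 35 (1990), 89--113.

\bibitem[Lus93]{Lus93} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem[Oht95]{Oht95} T. Ohtsuki, Invariants of 3-manifolds derived from universal invariants of framed links, \emph{Math. Proc. Cambridge Philos. Soc.} 117 (1995).

\bibitem[Oht96]{Oht96} T. Ohtsuki, A polynomial invariant of rational homology 3-spheres, \emph{Invent. Math.} 123 (1996).

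\bibitem[Rad94]{Rad94} D. Radford, The trace function and Hopf algebras, \emph{J. Algebra} 163 (1994), 583--622.

\bibitem[RT91]{RT91} N. Reshetikhin and V. Turaev, Invariants of 3-manifolds via link polynomials and quantum groups, \emph{Invent. Math.} 103 (1991), 547--597.

\bibitem[Rup19]{Rup19} M. Rupert, Categories of weight modules for unrolled restricted quantum groups at roots of unity, arXiv:1910.05922.

\bibitem[Saw06]{Saw06} S. F. Sawin, Quantum groups at roots of unity and modularity, \emph{J. Knot Theory Ramifications} 15 (2006); arXiv:math/0308281.

\end{thebibliography}

\end{document}
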